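\documentclass[oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\res}{res}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Depth and detection via additive polynomials}
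\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heard proved that a finitely generated unstable module of depth at least $s$ over a Noetherian unstable algebra is detected by the rank $s$ components of Lannes' $T$-functor. We give a direct proof, for all such modules and at all primes. The embedding theorem of Henn, Lannes, and Schwartz and the theory of injective unstable modules over an unstable algebra are replaced by a short calculation with additive polynomials. We also include a brief proof of Heard's version of Duflot's depth bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $G$ be a compact Lie group, and write $H_G^*$ for the mod $p$ cohomology of its classifying space. Much of the commutative algebra of this ring is governed by the elementary abelian $p$-subgroups of $G$. By Quillen's work \cite{Quillen}, their maximal rank is its Krull dimension. For finite $G$, two classical theorems relate them to the depth. (The letters $C$ and $E$ are reserved for elementary abelian $p$-groups.)

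\begin{thm}[Duflot \cite{Duflot}]
If $C$ is central in the finite group $G$, then $\depth(H_G^*) \ge \rank(C)$.
\end{thm}

\begin{thm}[Carlson \cite{Carlson95}]
If $G$ is finite and $\depth(H_G^*) \ge s$, then each non-zero class in $H_G^*$ has non-zero restriction to the centralizer of some $E \le G$ of rank $s$.
\end{thm}

Heard \cite{Heard} extended both results to an arbitrary Noetherian unstable algebra $R$. The part of the subgroups is played by Rector's category $\bA_R$ \cite{Rector}, whose objects are the pairs $(E,f)$ with $f \colon R \to H_E^*$ a finite map of unstable algebras. Restriction to a centralizer becomes a natural map $\rho_{M,(E,f)} \colon M \to T_E(M;f)$ to a component of Lannes' $T$-functor. Here $M$ may be any object of $R_{fg}-\cU$, the category of unstable $R$-modules that are finitely generated over $R$. If this map is an isomorphism, then $(E,f)$ is called \emph{$M$-central}, a notion that goes back to Dwyer and Wilkerson \cite{DW92}. Heard states the first of his theorems for $M$ an unstable algebra finite over $R$.

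\begin{thm*}[Theorem \ref{thm:duflot}]
Let $R$ be a Noetherian unstable algebra, $M \in R_{fg}-\cU$, and $(C,g) \in \bA_R$ an $M$-central object. Every $H_C^*$-regular sequence in $R$ is $M$-regular, and $\depth_R(M) \ge \rank(C)$.
\end{thm*}

This already has a short proof, due in essence to Broto--Henn \cite{BrotoHenn} and Carlson \cite{Carlson99}. We include a condensed version, for which we claim no new idea. Our subject is the second and harder theorem. Write $\bA_R^s$ for the objects of $\bA_R$ with $\rank(E) = s$.

\begin{thm*}[Theorem \ref{thm:carlson}]
Let $R$ be a Noetherian unstable algebra and $M \in R_{fg}-\cU$. If $\depth_R(M) \ge s$, then the maps $\rho_{M,(E,f)}$ define an injection
\[
\phi_s \colon M \longrightarrow \prod_{(E,f) \in \bA_R^s} T_E(M;f).
\]
\end{thm*}

Carlson's proof for finite groups uses the transfer, and Cameron's for compact Lie groups \cite{Cameron} uses actions on manifolds. Neither tool is available for a general $R$. Heard starts instead from the theorem of Henn, Lannes, and Schwartz \cite{HLS} that $M$ embeds in a product of modules $H_E^* \otimes T_E(M;f)^{<n}$. He combines it with Henn's computation of $T$ on these modules \cite{Henn96}, and with an inequality of Powell between depth and $T$-support. The proof of that inequality draws in turn on injective objects in $R-\cU$ and on Henn's work on the Landweber--Stong conjecture \cite{Henn98}. Heard also points to a different argument in an unpublished thesis of Poulsen, which we have not seen. Puthenpurakal \cite{Puthenpurakal} has recently simplified the proof of the related theorem of Bourguiba and Zarati on depth and Dickson invariants, by other methods.

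We use none of these results, nor do we use Rector's $F$-isomorphism theorem or the Adams--Wilkerson theorem. Apart from basic commutative algebra, our inputs are three pieces of textbook material: the standard bases of the Steenrod algebra, the normal form of a Frobenius-linear endomorphism, and the fact that $T$ is exact and compatible with products.

The argument runs as follows. If $\ker(\phi_s)$ is non-zero, then the depth hypothesis forces it to have Krull dimension at least $s$. After a small reduction that removes the Bockstein, we map it non-trivially to a suspension of $H_E^*$ with $\rank(E) \ge s$ (Theorem \ref{thm:map}), and adjunction gives a contradiction. To construct the map, we use the Steenrod operations to turn elements of the module into polynomial functions on the ring $D$ of additive polynomials. A single congruence (Lemma \ref{lem:translation}) shows that these functions factor through a finite-dimensional quotient of $D$. The part of this quotient on which Frobenius is bijective supplies $E$, and the part on which it is nilpotent supplies the suspension.

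Several of these ideas have a history. The description of unstable modules by additive polynomials comes from Milnor \cite{Milnor}, Bisson--Joyal \cite{BissonJoyal}, and Powell \cite{Powell}. The statement of Theorem \ref{thm:map} can be deduced from \cite{HLS}, so it is only the proof that we offer as new. For a domain regarded as a module over itself, it is the Noetherian case of the embedding theorem of Adams and Wilkerson \cite{AW}, who also extract $E$ from an additive polynomial. Lemma \ref{lem:translation} is an elementary counterpart of Dwyer and Wilkerson's calculation of the component of $T$ at the trivial map \cite{DW90}. Finally, passing from depth to associated primes is Carlson's idea, and the adjunction argument at the end is a variant of the one in \cite{Heard}.

\subsection*{Organization}
Section \ref{sec:additive} fixes notation for the $T$-functor and constructs the map to $H_E^*$. The two theorems above are proved in Section \ref{sec:depth}, and Section \ref{sec:examples} contains two examples.

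\section{Unstable algebras and additive polynomials}\label{sec:additive}

\subsection{Lannes' \texorpdfstring{$T$}{T}-functor and its components}\label{sec:T}
As usual, $\cU$ and $\cK$ are the categories of unstable modules and unstable algebras over the mod $p$ Steenrod algebra. An unstable algebra $R$ is Noetherian if it is finitely generated as an algebra, and connected if $R^0 = \F_p$. An object of $R-\cU$ is an unstable module with an $R$-module structure that satisfies the Cartan formula. We write $\Sigma^\nu M = M \otimes \Sigma^\nu\F_p$.

Let $T_E$ be the left adjoint of $H_E^* \otimes -$ on $\cU$, with unit $\eta \colon M \to H_E^* \otimes T_EM$. We use the following foundational results of Lannes \cite{Lannes}; see also \cite[Chapter 3]{Schwartz}.
\begin{enumerate}[(1)]
\item The functor $T_E$ is exact and preserves tensor products, and it is also left adjoint to $H_E^* \otimes -$ on $\cK$. In particular, for $M \in R-\cU$ the module $T_EM$ lies in $T_ER-\cU$, and $\eta(rm) = \eta(r)\eta(m)$.
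\item For Noetherian $R$, the degree zero part $T_E^0R$ is the algebra of $\F_p$-valued functions on the finite set $\Hom_{\cK}(R,H_E^*)$. Evaluation at $f$ is given by the map $T_ER \to \F_p$ adjoint to $f$.
\end{enumerate}
Let $e_f \in T_E^0R$ be the characteristic function of $f$, and $\epsilon_E \colon H_E^* \to \F_p$ the augmentation. By definition,
\[
T_E(M;f) = e_fT_EM, \qquad \rho = (\epsilon_E \otimes 1)\eta \colon M \to T_EM, \qquad \rho_{M,(E,f)} = e_f\rho.
\]
If $h \colon M \to H_E^* \otimes M'$ has adjoint $\wt h \colon T_EM \to M'$, then $h = (1 \otimes \wt h)\eta$, and therefore
\begin{equation}\label{eq:adjoint}
\wt h \rho = (\epsilon_E \otimes 1)h.
\end{equation}

\subsection{The action of additive polynomials}
The following convention lets us treat all primes together.

\begin{defn}
For $p$ odd, an unstable module is \emph{pure} if it is concentrated in degrees of a single parity, and an element of degree $2d$ or $2d+1$ has \emph{weight} $d$. For $p = 2$, every unstable module is pure, weight means degree, and $P^i$ means $Sq^i$.
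\end{defn}

Let $P^I$, for $I = (i_1,i_2,\ldots)$, be the Milnor basis of the Hopf algebra generated by the $P^i$. It is dual to the monomial basis of $\F_p[\xi_1,\xi_2,\ldots]$, which has coproduct $\xi_n \mapsto \sum_i \xi_{n-i}^{p^i} \otimes \xi_i$ with $\xi_0 = 1$ \cite{Milnor}. The operation $P^I$ raises weight by $\sum_h i_h(p^h-1)$, and $P^{(i,0,\ldots)} = P^i$. By instability, $P^I$ kills all elements of weight less than $|I| = \sum_h i_h$ \cite{Kraines}.

Let $k$ be an algebraically closed field of characteristic $p$. Let $D = k\{\tau\}$ be the ring of finite sums $a = \sum_{i \ge 0} a_i\tau^i$ with $a_i \in k$, where $\tau u = u^p\tau$ for $u \in k$. This is the ring of additive polynomials $\sum a_iX^{p^i}$ under composition. We regard it as a vector space by left multiplication. For $a \in D$ and an element $m$ of weight $d$ in a pure module $L$, put
\[
a^*m = \sum_{|I| \le d} a_0^{d-|I|}a_1^{i_1}a_2^{i_2}\cdots P^Im \ \in k \otimes L.
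\]
The sum is finite, and we extend $a^*$ to a $k$-linear endomorphism of $k \otimes L$. Milnor's formulas then read as follows; compare \cite{BissonJoyal,Powell}.

\begin{lem}\label{lem:milnor}
For $a,b \in D$ we have $(ba)^* = a^*b^*$. If $L \in S-\cU$ for a pure unstable algebra $S$, then $a^*(rm) = (a^*r)(a^*m)$ for $r \in S$ and $m \in L$.
\end{lem}
\begin{proof}
If $a_0 = 1$, then $a^*$ is the operation dual to the algebra map $\xi_n \mapsto a_n$, and so is multiplicative. If also $b_0 = 1$, then $a^*b^*$ corresponds to $\xi_n \mapsto \sum_i a_{n-i}^{p^i}b_i = (ba)_n$. For $u \in k$, the map $u^*$ is multiplication by $u^d$ in weight $d$, and the definition gives $(ua)^* = a^*u^*$ and $(au)^* = u^*a^*$. Hence both identities hold when $a_0b_0 \ne 0$. They are polynomial in the coefficients of $a$ and $b$, so they always hold.
\end{proof}

We will also use a classical fact from semilinear algebra, for which see the end of \cite[\S 14]{Mumford}.

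\begin{lem}\label{lem:semilinear}
Let $W$ be a left $D$-module of finite dimension over $k$. Then $W = V \oplus N$ as a $D$-module, where $V$ has a $k$-basis of vectors fixed by $\tau$, and $\tau$ is nilpotent on $N$.
\end{lem}

\subsection{Maps to the cohomology of an elementary abelian group}
This subsection is devoted to the following result, in which $\dim$ denotes Krull dimension.

\begin{thm}\label{thm:map}
Let $S$ be a pure connected Noetherian unstable algebra, and let $L \in S_{fg}-\cU$ be pure and non-zero. There are $(E,f) \in \bA_S$ with $\rank(E) \ge \dim_S(L)$, an integer $\nu \ge 0$, and a non-zero morphism $\gamma \colon L \to \Sigma^\nu H_E^*$ in $S-\cU$, where $S$ acts on the target through $f$.
\end{thm}

Note that $S$ is commutative. Put $\fm = S^{>0}$, and choose a prime $\fp$ in the support of $L$ with $\dim(S/\fp) = \dim_S(L)$. Take $k$ to be an algebraic closure of the fraction field of $S/\fp$, and let $\chi \colon S \to k$ be the canonical map. By Nakayama's lemma $k \otimes_S L \ne 0$, so there is a non-zero additive map $\ell \colon L \to k$ with $\ell(rm) = \chi(r)\ell(m)$. Extend $\chi$ and $\ell$ linearly over $k$. For $r \in k \otimes S$ and $m \in k \otimes L$, define functions $D \to k$ by
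\[
\wh r(a) = \chi(a^*r), \qquad \wh m(a) = \ell(a^*m).
\]
Their values at $a = 1$ are $\chi(r)$ and $\ell(m)$.

Let $y$ be an element of either $S$ or $L$. If $y$ has weight $d$, then $\wh y$ is a homogeneous polynomial of degree $d$ on each finite-dimensional subspace of $D$. Lemma \ref{lem:milnor} gives
\begin{equation}\label{eq:rules}
\wh{ry} = \wh r\,\wh y, \qquad \wh y(ba) = \wh{b^*y}(a).
\end{equation}
For $r \in S$ of weight $d$ we have $\tau^*r = P^dr = r^p$. Thus the cases $b = \tau$ and $b = 1+t\tau$, with $t \in k$, give
\begin{equation}\label{eq:special}
\wh r(\tau a) = \wh r(a)^p, \qquad \wh y(a+t\tau a) = \sum_i t^i\,\wh{P^iy}(a).
\end{equation}
Let $Z = \{ b \in D \mid \wh r(b) = 0 \text{ for all } r \in \fm \}$. Everything rests on the next calculation.

\begin{lem}\label{lem:translation}
There is an $n \ge 1$ such that $\wh y(a+\tau^nb) = \wh y(a)$ for all $a \in D$, all $b \in Z$, and all $y$ in $S$ or $L$.
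\end{lem}
\begin{proof}
Choose $d$ so that the algebra $S$ and the $S$-module $L$ are generated in weights at most $d$. By \eqref{eq:rules} it is enough to treat $y$ of weight at most $d$. Choose $n \ge 1$ so large that $q = p^n$ exceeds $d$, and the finite-dimensional spaces $S/\fm^{d+1}$ and $L/\fm^{d+1}L$ vanish in weights at least $q-1$.

Put $a_u = ua+b$ for $u \in k$, and regard the values below as polynomials in $u$. For $r \in \fm$, the polynomial $\wh r(a_u)$ is divisible by $u$, because $b \in Z$. Hence $\wh{y'}(a_u)$ is divisible by $u^{d+1}$ whenever $y'$ has weight at least $q-1$. Since $(1+\tau^n)^*y-y$ is a sum of such elements $y'$, we obtain
\[
\wh y(a_u) \equiv \wh y\big((1+\tau^n)a_u\big) = \wh y(a_u+\tau^nb+u^q\tau^na) \equiv \wh y(a_u+\tau^nb) \pmod{u^{d+1}}.
\]
The two ends have degree at most $d$ in $u$, so they are equal. Now set $u = 1$, and note that $a+b$ is an arbitrary element of $D$.
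\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:map}]
\emph{The group.} The set $Z$ is cut out of the infinite-dimensional space $D$ by finitely many homogeneous equations of positive degree, so $Z \ne \{0\}$. It is stable under left multiplication by $k$ and, by \eqref{eq:special}, by $\tau$. As $k$ is perfect, the additive group $J$ generated by $\tau^nZ$ is therefore a non-zero left ideal. Division with remainder shows that $W = D/J$ is finite-dimensional. By Lemma \ref{lem:translation}, every $\wh y$ descends to a polynomial function on $W$.

Write $W = V \oplus N$ as in Lemma \ref{lem:semilinear}. Let $z_1,\ldots,z_c$ be the coordinates on $V$ for a basis of fixed vectors, so that $\tau$ raises each coordinate to the $p$-th power. Put $E = (\Z/p)^c$. Identify $\F_p[z] = \F_p[z_1,\ldots,z_c]$ with the usual polynomial subalgebra of $H_E^*$, generated by $H_E^1$ if $p = 2$ and by $\beta H_E^1$ if $p$ is odd. The $z_i$ have weight one, and the operations $P^i$, extended $k$-linearly, are given by
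\begin{equation}\label{eq:total}
\varphi(v+t\tau v) = \sum_i t^i(P^i\varphi)(v) \qquad (\varphi \in k[z],\ v \in V,\ t \in k).
\end{equation}

\emph{The map $f$.} For $r \in S$, let $f(r) \in k[z]$ be the restriction of $\wh r$ to $V$. The first identity in \eqref{eq:special} says that $f(r)$ has coefficients in $\F_p$. The second, together with \eqref{eq:total}, says that $f$ commutes with the $P^i$. For odd $p$ the Bockstein vanishes on $S$, $L$, and $\F_p[z]$, so it needs no attention here or below. Thus $f \colon S \to \F_p[z] \subseteq H_E^*$ is a map of unstable algebras.

If $v \in V$ is a common zero of $f(\fm)$, then it lifts to $Z$, so $\tau^nv = 0$ and hence $v = 0$. By the Nullstellensatz and the graded Nakayama lemma, $\F_p[z]$ is finite over $S$. It follows that $(E,f) \in \bA_S$.

For $v \in V$, $w \in N$, and large $i$, we have $\wh r(v+w)^{p^i} = \wh r(\tau^iv) = \wh r(v)^{p^i}$. Therefore
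\begin{equation}\label{eq:constant}
\wh r(v+w) = f(r)(v).
\end{equation}
Evaluating at the class of $1 \in D$ shows that $\ker(f) \subseteq \fp$. Hence $c = \dim(S/\ker f) \ge \dim_S(L)$.

\emph{The map $\gamma$.} For $m \in L$, expand
\[
\wh m(v+uw) = \sum_i u^i\,\wh m_i(v,w) \qquad (v \in V,\ w \in N,\ u \in k),
\]
where the $\wh m_i$ are polynomials on $V \times N$. Since $\ell \ne 0$, there is a least $j$ such that $\wh m_j \ne 0$ for some $m \in L$. Fix $w \in N$ for which the map
\[
\gamma \colon L \to k[z], \qquad \gamma(m) = \wh m_j(-,w),
\]
is non-zero. This map lowers weight by $j$, and so lowers degree by a constant $\nu \ge 0$. By \eqref{eq:rules} and \eqref{eq:constant} it satisfies $\gamma(rm) = f(r)\gamma(m)$. By \eqref{eq:special},
\[
\sum_i t^i\,\wh{P^im}(v+uw) = \wh m\big(v+t\tau v+u(w+tu^{p-1}\tau w)\big).
\]
Compare coefficients of $u^j$. By the minimality of $j$, the result is
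\[
\sum_i t^i\gamma(P^im)(v) = \gamma(m)(v+t\tau v),
\]
so $\gamma$ commutes with the $P^i$ by \eqref{eq:total}. Finally, apply to the coefficients an $\F_p$-linear map $k \to \F_p$, chosen so that $\gamma$ remains non-zero. This preserves the properties just established, and gives the required morphism $L \to \Sigma^\nu\F_p[z] \subseteq \Sigma^\nu H_E^*$.
\end{proof}

\section{Depth and detection}\label{sec:depth}
Throughout this section $R$ is a Noetherian unstable algebra, which need not be connected.

\subsection{Depth and regular sequences}
Regular sequences will always consist of homogeneous elements of positive degree, and $\depth_R(M)$ is the supremum of the lengths of the $M$-regular sequences in $R$. Both theorems are trivial for the zero module, whose depth is infinite. For odd $p$, elements of odd degree square to zero, so a regular sequence on a non-zero module lies in even degrees.

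Let $S \subseteq R$ be the span of $1$ and the $p$-th powers of homogeneous elements of positive degree. By the Cartan formula, $S$ is a pure connected unstable subalgebra. If $R$ is generated in degrees at most $d$, then $S$ is generated by the $p$-th powers of a homogeneous basis of $R^1 \oplus \cdots \oplus R^d$. Thus $S$ is Noetherian, and $R$ is a finitely generated $S$-module.

\begin{lem}\label{lem:depth}
If $M \in R_{fg}-\cU$ has $\depth_R(M) \ge s$, then $\dim_S(L) \ge s$ for every non-zero graded $S$-submodule $L \subseteq M$.
\end{lem}
\begin{proof}
The $p$-th powers of an $M$-regular sequence form an $M$-regular sequence \cite[Theorem 16.1]{Matsumura}, so $\depth_S(M) \ge s$. An associated prime $\fp$ of $L$ is homogeneous and is associated to $M$. It therefore satisfies $\dim(S/\fp) \ge \depth_S(M)$, by \cite[Proposition 1.2.13]{BrunsHerzog} applied at the ideal $S^{>0}$.
\end{proof}

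\subsection{Duflot's depth theorem}
Recall that for a non-negatively graded module over a polynomial ring $B = \F_p[X_1,\ldots,X_n]$ on generators of positive degree, three conditions are equivalent: the module is free, it is projective, and $X_1,\ldots,X_n$ is a regular sequence on it.

\begin{thm}\label{thm:duflot}
Let $M \in R_{fg}-\cU$, and let $(C,g) \in \bA_R$ be $M$-central. If a sequence $x_1,\ldots,x_n$ in $R$ is regular on $H_C^*$ via $g$, then it is regular on $M$. In particular, $\depth_R(M) \ge \rank(C)$.
\end{thm}
\begin{proof}
Let $R$ act on $Q = H_C^* \otimes T_C(M;g)$ through $\eta$, and let $X_i \in B$ act as $x_i$. Filter $Q$ by the submodules $H_C^* \otimes T_C(M;g)^{\ge i}$. The component of $\eta(r)$ in $H_C^* \otimes T_C^0R$ is $\sum_h h(r) \otimes e_h$, so $r$ acts on each filtration quotient as $g(r) \otimes 1$. These quotients are therefore free over $B$. The filtration is finite in each degree, so lifts of their bases form a basis of $Q$. The isomorphism $\rho_{M,(C,g)}$ factors into $R$-linear maps
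\[
M \xrightarrow{(1 \otimes e_g)\eta} Q \xrightarrow{\epsilon_C \otimes 1} T_C(M;g).
\]
Hence $M$ is a summand of a free $B$-module, and the sequence is $M$-regular.

For the last claim, note that $g(S)$ lies in the polynomial subalgebra $\F_p[z] \subseteq H_C^*$, which is finite over it. A homogeneous system of parameters of $g(S)$ thus has length $\rank(C)$ and is regular on $\F_p[z]$. It is then regular on the free $\F_p[z]$-module $H_C^*$, and the first claim applies to its lifts to $S$.
\end{proof}

\subsection{Carlson's detection theorem}
To apply Theorem \ref{thm:map} at odd primes, we need to find pure submodules.

\begin{lem}\label{lem:pure}
Every non-zero $K \in S-\cU$ has a non-zero pure subobject.
\end{lem}
\begin{proof}
We may assume that $p$ is odd. Let $m \in K$ be non-zero of degree $d$. The Adem relations preserve the number of Bocksteins in a monomial in $\beta$ and the $P^i$, and the excess of an admissible monomial is at least its number of Bocksteins. So every monomial with more than $d$ Bocksteins kills $m$. Among the monomials $\theta$ with $\theta m \ne 0$, choose one with the most Bocksteins. Every monomial involving $\beta$ then kills $\theta m$. Since the $P^i$ and the elements of $S$ have even degree, the subobject generated by $\theta m$ is pure.
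\end{proof}

\begin{thm}\label{thm:carlson}
Let $R$ be a Noetherian unstable algebra and $M \in R_{fg}-\cU$. If $\depth_R(M) \ge s$, then the map
\[
\phi_s \colon M \longrightarrow \prod_{(E,f) \in \bA_R^s} T_E(M;f)
\]
with components $\rho_{M,(E,f)}$ is injective.
\end{thm}
\begin{proof}
Suppose not. The kernel of $\phi_s$ is an object of $R-\cU$, so by Lemma \ref{lem:pure} it contains a non-zero pure $L \in S_{fg}-\cU$. Lemma \ref{lem:depth} and Theorem \ref{thm:map} provide $(E,f) \in \bA_S$ with $\rank(E) \ge s$, a morphism $\gamma \colon L \to \Sigma^\nu H_E^*$ in $S-\cU$, and an element $m \in L$ with $\gamma(m) \ne 0$.

Choose $C \le E$ of rank $s$, and put $g = \res^E_C \circ f \colon S \to H_C^*$. This map is finite, because $\res^E_C$ is surjective. Let $\mu \colon C \times E \to E$ be addition, and let
\[
\wt f \colon T_CS \to H_E^*, \qquad \wt\gamma \colon T_CL \to \Sigma^\nu H_E^*
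\]
be adjoint to $\mu^*f$ and $\mu^*\gamma$. We have $\wt\gamma(yy') = \wt f(y)\wt\gamma(y')$ for $y \in T_CS$ and $y' \in T_CL$. Indeed, as maps out of $T_CS \otimes T_CL \cong T_C(S \otimes L)$, both sides are adjoint to $r \otimes m' \mapsto \mu^*\gamma(rm')$. Moreover $\epsilon_E\wt f$ is adjoint to $(1 \otimes \epsilon_E)\mu^*f = g$, so $\wt f(e_g) = 1$. By \eqref{eq:adjoint},
\[
\wt\gamma(e_g\rho(m)) = \wt\gamma(\rho(m)) = (\epsilon_C \otimes 1)\mu^*\gamma(m) = \gamma(m) \ne 0.
\]
Thus $e_g\rho(m)$ is non-zero in $T_CL$, and by exactness it is non-zero in $T_CM$.

The image of $e_g$ in $T_C^0R$ is the sum of the $e_h$ over those $h \in \Hom_{\cK}(R,H_C^*)$ that extend $g$. Hence $e_h\rho(m) \ne 0$ for one such $h$. Since $g$ is finite, so is $h$, and $(C,h) \in \bA_R^s$. This contradicts $\phi_s(m) = 0$.
\end{proof}

\section{Examples}\label{sec:examples}
We close by illustrating the construction of Section \ref{sec:additive}, and by recalling what the theorems say about groups.

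\subsection{A suspension}
The smallest interesting case shows why Lemma \ref{lem:translation} needs a power of $\tau$.

\begin{ex}
Let $p = 2$, let $S = \F_2[z]$ with $z$ in degree one, and let $L = \Sigma S$, with generator $m$. Then $\fp = 0$. Put $\zeta = \chi(z)$ and take $\ell(m) = 1$. We find
\[
\wh z(a) = \sum_i a_i\zeta^{2^i}, \qquad \wh m(a) = a_0, \qquad Z = D(\tau+\zeta).
\]
The function $\wh m$ is not invariant under translation by $Z$, but it is invariant under translation by $\tau Z$. The space $W = D/\tau Z$ has coordinates $\wh z$ and $\wh m$, and its summands are the lines $V = \{\wh m = 0\}$ and $N = \{\wh z = 0\}$. So $E = \Z/2$ and $j = 1$, and we may take $\gamma$ to be the identity of $\Sigma H_E^*$.
\end{ex}

\subsection{Borel equivariant cohomology}
Let $G$ be a compact Lie group and $X$ a finite $G$-CW complex. Take $R = H_G^*$ and $M = H_G^*(X)$. By results of Quillen, Rector, and Lannes collected in \cite[Section 4.1]{Heard}, $M$ lies in $R_{fg}-\cU$, and up to isomorphism the objects of $\bA_R$ are the restriction maps to the subgroups $E \le G$. Moreover, $\rho_{M,(E,\res)}$ is the restriction map $H_G^*(X) \to H_{C_G(E)}^*(X^E)$. Theorem \ref{thm:carlson} therefore shows that
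\[
H_G^*(X) \longrightarrow \prod_{\substack{E \le G \\ \rank(E) = s}} H_{C_G(E)}^*(X^E)
\]
is injective whenever $\depth_{H_G^*}(H_G^*(X)) \ge s$. Theorem \ref{thm:duflot} bounds this depth from below by the rank of any central $C \le G$ that acts trivially on $X$.

The other applications in \cite[Section 4]{Heard}, among them profinite groups, Kac--Moody groups, and $p$-local compact groups, are deduced there from the two general theorems, and those deductions are unchanged.

\begin{thebibliography}{HLS95}

\bibitem[AW80]{AW}
J.~F. Adams and C.~W. Wilkerson, \emph{Finite $H$-spaces and algebras over the Steenrod algebra}, Ann. of Math. (2) \textbf{111} (1980), 95--143.

\bibitem[BJ97]{BissonJoyal}
T.~P. Bisson and A.~Joyal, \emph{$Q$-rings and the homology of the symmetric groups}, in Operads: Proceedings of Renaissance Conferences, Contemp. Math. \textbf{202}, Amer. Math. Soc., 1997, 235--286.

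\bibitem[BrH93]{BrotoHenn}
C.~Broto and H.-W. Henn, \emph{Some remarks on central elementary abelian $p$-subgroups and cohomology of classifying spaces}, Quart. J. Math. Oxford (2) \textbf{44} (1993), 155--163.

\bibitem[BH93]{BrunsHerzog}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[Cam18]{Cameron}
J.~C. Cameron, \emph{On the Duflot filtration for equivariant cohomology rings}, Ph.D. thesis, University of Washington, 2018.

\bibitem[Car95]{Carlson95}
J.~F. Carlson, \emph{Depth and transfer maps in the cohomology of groups}, Math. Z. \textbf{218} (1995), 461--468.

\bibitem[Car99]{Carlson99}
J.~F. Carlson, \emph{Problems in the calculation of group cohomology}, in Computational methods for representations of groups and algebras, Progr. Math. \textbf{173}, Birkh\"auser, 1999, 107--120.

\bibitem[Duf81]{Duflot}
J.~Duflot, \emph{Depth and equivariant cohomology}, Comment. Math. Helv. \textbf{56} (1981), 627--637.

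\bibitem[DW90]{DW90}
W.~G. Dwyer and C.~W. Wilkerson, \emph{Spaces of null homotopic maps}, Ast\'erisque \textbf{191} (1990), 97--108.

\bibitem[DW92]{DW92}
W.~G. Dwyer and C.~W. Wilkerson, \emph{A cohomology decomposition theorem}, Topology \textbf{31} (1992), 433--443.

\bibitem[Hea19]{Heard}
D.~Heard, \emph{Depth and detection for Noetherian unstable algebras}, arXiv:1907.06373, 2019.

\bibitem[Hen96]{Henn96}
H.-W. Henn, \emph{Commutative algebra of unstable $K$-modules, Lannes' $T$-functor and equivariant mod-$p$ cohomology}, J. Reine Angew. Math. \textbf{478} (1996), 189--215.

\bibitem[Hen98]{Henn98}
H.-W. Henn, \emph{A variant of the proof of the Landweber--Stong conjecture}, in Group representations: cohomology, group actions and topology, Proc. Sympos. Pure Math. \textbf{63}, Amer. Math. Soc., 1998, 271--275.

\bibitem[HLS95]{HLS}
H.-W. Henn, J.~Lannes, and L.~Schwartz, \emph{Localizations of unstable $A$-modules and equivariant mod $p$ cohomology}, Math. Ann. \textbf{301} (1995), 23--68.

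\bibitem[Kra71]{Kraines}
D.~Kraines, \emph{On excess in the Milnor basis}, Bull. London Math. Soc. \textbf{3} (1971), 363--365.

\bibitem[Lan92]{Lannes}
J.~Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{75} (1992), 135--244.

\bibitem[Mat86]{Matsumura}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Mil58]{Milnor}
J.~Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. (2) \textbf{67} (1958), 150--171.

\bibitem[Mum70]{Mumford}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Pow07]{Powell}
G.~M.~L. Powell, \emph{Unstable modules over the Steenrod algebra revisited}, Geom. Topol. Monogr. \textbf{11} (2007), 245--288.

\bibitem[Put26]{Puthenpurakal}
T.~J. Puthenpurakal, \emph{Local cohomology over Steenrod algebras}, arXiv:2611.08531, 2026.

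\bibitem[Qui71]{Quillen}
D.~Quillen, \emph{The spectrum of an equivariant cohomology ring. I, II}, Ann. of Math. (2) \textbf{94} (1971), 549--572, 573--602.

\bibitem[Rec84]{Rector}
D.~L. Rector, \emph{Noetherian cohomology rings and finite loop spaces with torsion}, J. Pure Appl. Algebra \textbf{32} (1984), 191--217.

\bibitem[Sch94]{Schwartz}
L.~Schwartz, \emph{Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture}, University of Chicago Press, 1994.

\end{thebibliography}

\end{document}
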